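# Long-range discrete Gaussian and sine-Gordon models at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrete Gaussian model and the lattice sine-Gordon model on $\mathbb Z^d$ with couplings $J(x)\sim c|x|^{-d-\alpha}$, where $\alpha\wedge2<d$. At every inverse temperature $\beta$ and every activity, we prove that the susceptibility $\chi$ is finite and that the covariance is asymptotic to $\beta\chi^2J(x)$. By duality, this gives the exact algebraic decay of the screened potential and of the charge correlations in two-component lattice Riesz gases.

## 1. Introduction

Let $J:\mathbb Z^d\to[0,\infty)$ be an even function which vanishes only at the origin. Assume that, for some $\alpha>0$,
$$\lim_{|x|\to\infty}|x|^{d+\alpha}J(x)\in(0,\infty).\tag{1.1}$$
Put $Lf(x)=\sum_yJ(x-y)(f(x)-f(y))$. For finite $\Lambda\subset\mathbb Z^d$, let $L_\Lambda$ be the restriction of the matrix $L$ to $\Lambda\times\Lambda$. Let $\rho_z(du)=e^{2z\cos u}du$ for $z<\infty$, and let $\rho_\infty$ be the counting measure on $2\pi\mathbb Z$. For $\beta>0$, the probability measure
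$$\mu_\Lambda(d\phi)\propto\exp\Big(-\frac\beta2\langle\phi,L_\Lambda\phi\rangle\Big)\prod_{x\in\Lambda}\rho_z(d\phi_x)$$
is the *sine-Gordon model* if $0<z<\infty$, and the *discrete Gaussian model* if $z=\infty$.

These models are dual to a gas of charges $q\in\mathbb Z^\Lambda$ with activity $z$ and temperature $\beta$. In the presence of an external charge $g\in\mathbb R^\Lambda$, its partition function is
$$\Xi_\Lambda(g)=\sum_q\exp\Big(-\frac1{2\beta}\langle q+g,L_\Lambda^{-1}(q+g)\rangle\Big)\prod_x\lambda_z(q_x),$$
where $\lambda_z(n)=\sum_{i-j=n}z^{i+j}/(i!\,j!)$ and $\lambda_\infty\equiv1$. Let $S_\Lambda$ be the covariance matrix of $q$ when $g=0$. The *screened potential* $U_\Lambda$ is the Hessian of the free energy $-\beta\log\Xi_\Lambda$ at $g=0$.

From now on we assume that
$$\gamma:=\alpha\wedge2<d.\tag{1.2}$$
Then $L$ has a finite Green function $G$. For $\alpha<2$ it is of order $|x|^{-s}$ with $s=d-\alpha$, so the gas is a two-component lattice Riesz gas. The basic example is $L=(-\Delta)^{\alpha/2}$ on $\mathbb Z^d$.

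When $z=0$, the field is Gaussian, and its covariance $\beta^{-1}G$ is not summable. The Debye–Hückel approximation replaces the cosine by a mass term. Since $(\beta L+m^2)^{-1}(0,x)\sim\beta m^{-4}J(x)$, it predicts that the covariance behaves like $\beta\chi^2J(x)$, where $\chi$ is its sum over $x$. Screening should thus be algebraic, with exponent $d+\alpha=2d-s$. See [1, 16] for this prediction for Riesz gases. For the one-component gas in dimension one, Boursier [3] obtained this exponent for the correlations of gaps, up to an arbitrarily small loss. In higher dimensions, local laws and fluctuations are studied in [20].

When $z=\infty$, $d=1$ and $\alpha<1$, Fröhlich and Zegarliński [9] asked whether the model is localised at every temperature. Garban [10] proved that it is, by comparison with the Gaussian field. For nearest-neighbour couplings in dimension three, exponential decay of correlations goes back to Brydges [4] for dilute gases and to Göpfert and Mack [12] for $z=\infty$. Correlation inequalities transfer the resulting susceptibility bounds to other models, as in [5]. However, they compare covariances only as quadratic forms, and do not transfer pointwise decay rates.

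The analogous formula for subcritical long-range Ising and Potts models is known; see Aoun [2] and the references there. That proof, like sharpness results for real-valued spins such as [19], relies on being able to increase the couplings without leaving the subcritical phase. Here there is no such room. The formal Hamiltonian is invariant under $\phi\mapsto\phi+2\pi$, and multiplying the off-diagonal couplings by any factor larger than one makes the measure non-normalisable in large volumes.

Our main result proves the prediction with no restriction on the parameters. To our knowledge, even the order of decay was not previously known at all temperatures.

**Theorem 1.1.** *Assume (1.1) and (1.2). Let $\beta>0$ and $z\in(0,\infty]$. As $\Lambda\uparrow\mathbb Z^d$, the measures $\mu_\Lambda$ converge to a translation invariant measure $\mu$. Put $\Gamma(x)=\mu(\phi_0\phi_x)$.*

*(i)* **(Susceptibility)** *We have $\chi:=\sum_x\Gamma(x)\in(0,\infty)$.*

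*(ii)* **(Covariance)** *As $|x|\to\infty$,*
$$\Gamma(x)=(1+o(1))\,\beta\chi^2J(x).$$

*(iii)* **(Screening)** *The limits $U(x)=\lim_\Lambda U_\Lambda(0,x)$ and $S(x)=\lim_\Lambda S_\Lambda(0,x)$ exist, and $\sum_xS(x)=0$. As $|x|\to\infty$,*
$$U(x)=(1+o(1))(\beta\chi)^2J(x),\qquad S(x)=-(1+o(1))\,\beta J(x).$$

**Remark 1.2.** Condition (1.2) cannot simply be dropped. By [10], the discrete Gaussian model is delocalised for small $\beta$ if $d=1\le\alpha$ or $d=2<\alpha$. The theorem makes no claim about one-component or continuum gases.

The main task is to show that the sign clusters of $\phi$ have finite moments of all orders. We bound their mean size by comparison with a hierarchical model, an idea due to Dyson [7]. We then take away a small part of the couplings, spread over a large scale, and use it to strengthen the remaining interaction. This keeps the mean cluster size bounded. A cluster is sparse on the large scale, so it loses little from the first operation. The decision tree inequality of [18, 6], used as in Hutchcroft [15], shows that a large cluster gains much more from the second. A moment that was too large at the start would therefore blow up along the deformation. Finally, as in [2], distant points are connected through a single long edge.

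Section 2 contains correlation inequalities and the cluster representation. Section 3 bounds the susceptibility. Section 4 proves the key differential inequality, from which Section 5 derives the cluster size estimates. Theorem 1.1 is proved in Sections 6 and 7. The Appendix contains the version of the decision tree inequality that we need.

Replacing $J$ by $\beta J$, we take $\beta=1$ in all proofs. Positive constants $c,C$ may depend on $d,J,z$, but never on the volume. "Increasing" means non-decreasing.

## 2. Preliminaries

For a finite set $V$ and a positive definite matrix $A$ indexed by $V$, let $\mu_A(d\phi)\propto e^{-\langle\phi,A\phi\rangle/2}\prod_x\rho_z(d\phi_x)$. Let $\Gamma_A$ be its covariance matrix. By Laplace's method, the moments and exponential moments of $\mu_A$ for $z=\infty$ are the limits of those for finite $z$.

### 2.1. Gaussian comparison

For $z<\infty$, the function
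$$W(\phi):=\prod_xe^{2z\cos\phi_x}=\sum_qe^{i\langle q,\phi\rangle}\prod_x\lambda_z(q_x)\tag{2.1}$$
has positive Fourier coefficients. Hence, if $(X,\phi)$ is a centred Gaussian vector and $u_x=\operatorname{Cov}(X,\phi_x)$, then
$$E[e^XW(\phi)]=e^{\operatorname{Var}(X)/2}E[W(\phi+u)]\le e^{\operatorname{Var}(X)/2}E[W(\phi)].\tag{2.2}$$
The next lemma is classical [11, 8].

**Lemma 2.1.** *(i) $\mu_A(e^{\langle f,\phi\rangle})\le e^{\langle f,A^{-1}f\rangle/2}$. (ii) If $A\ge A'>0$ as quadratic forms, then $\Gamma_A\le\Gamma_{A'}$ as quadratic forms.*

**Proof.** We may assume $z<\infty$. Then (i) follows from (2.2). For (ii), by linear interpolation from $A'$ to $A$, it suffices to show that $\operatorname{Cov}(\langle f,\phi\rangle^2,\langle g,\phi\rangle^2)\ge0$. Write two independent copies of $\phi$ as $u+v$ and $u-v$. The covariance is a positive multiple of
$$\iint\langle f,u\rangle\langle g,u\rangle\langle f,v\rangle\langle g,v\rangle\, e^{-\langle u,Au\rangle-\langle v,Av\rangle}e^{4z\sum_x\cos u_x\cos v_x}\,du\,dv.$$
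Expanding the last exponential gives a sum of squares. ∎

### 2.2. Sign clusters

The representation below is standard; compare [14, 19]. Consider a probability measure proportional to $\exp(\sum_{e=xy}w_e\phi_x\phi_y)\prod_x\nu_x(d\phi_x)$. Here $e$ runs over the unordered pairs in $V$, $w_e\ge0$, and each $\nu_x$ is even.

Write $\phi_x=\sigma_xa_x$ with $a_x=|\phi_x|$, choosing the sign $\sigma_x$ uniformly if $a_x=0$. Put $\kappa_e=w_ea_xa_y$. Let $\mathcal E_e$ be independent standard exponential variables, and call $e$ *open* if
$$\omega_e:=\mathbf 1\{\mathcal E_e<2w_e\phi_x\phi_y\}=1.$$
In the law of $(a,\sigma,\omega)$, the edge $e$ carries the factor
$$e^{-\kappa_e}\ \text{ if closed},\qquad 2\sinh(\kappa_e)\mathbf 1\{\sigma_x=\sigma_y\}\ \text{ if open}.\tag{2.3}$$
Let $K_x$ be the vertex set of the open cluster of $x$. Given $(a,\omega)$, the clusters have independent uniform signs. In particular,
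$$E[\phi_x\phi_y]=E[a_xa_y;\,y\in K_x].\tag{2.4}$$

We use two standard facts.

**(G)** For the Ising weight $\prod_e(1+t_e\sigma_x\sigma_y)$ with $t_e\in[0,1]$, the pair correlations are non-negative and increasing in $t$. The associated random-cluster measure is stochastically increasing in $t$ [11, 13].

**(H)** Let $Z(\eta,\xi)>0$. Suppose that the increments of $\log Z$ in each coordinate of $\eta$ are increasing in the other coordinates and in $\xi$. Then the probability measure with density proportional to $Z(\cdot,\xi)$ with respect to a product measure is stochastically increasing in $\xi$. It decreases stochastically when the density is multiplied by non-increasing one-coordinate factors. This is the Holley–Preston inequality [21].

**Lemma 2.2.** *The law of $(a,\omega)$ decreases stochastically if we decrease $w$, multiply some $\nu_x$ by a non-increasing function of $|\phi_x|$, or replace some $\nu_x$ by $\delta_0$.*

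**Proof.** With respect to a product measure, $a$ has density proportional to $Z=\sum_\sigma\exp(\sum_e\kappa_e\sigma_x\sigma_y)$. By (G),
$$\partial_{a_x}\log Z=\sum_yw_{xy}a_yE[\sigma_x\sigma_y\mid a]$$
is increasing in $a$ and $w$. Apply (H) to $a$, and then (G) to $\omega$ given $a$. For the last operation, first set the couplings at $x$ to zero. ∎

**Lemma 2.3.** *Let $\mathcal K$ be the union of the clusters meeting a fixed set $V_0\subset V$. Given $\mathcal K$, the configuration $(a,\omega)$ outside $\mathcal K$, extended by zero, is stochastically dominated by the model with zero spins on $V_0$. It is therefore also dominated by the original model.*

**Proof.** Condition also on $(a,\omega)$ inside $\mathcal K$. By (2.3), what remains is the model on $V\setminus\mathcal K$ with $\nu_y$ multiplied by $\exp(-a_y\sum_{x\in\mathcal K}w_{xy}a_x)$. Now use Lemma 2.2. ∎

### 2.3. The infinite volume limit

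Let $\mathbb P_\Lambda$ be the law of $(\phi,\omega)$ for $\mu_\Lambda$, extended by zero. Since $L_\Lambda^{-1}(x,x)\le G(0)$, Lemma 2.1 gives
$$\mathbb P_\Lambda(a_x>u)\le2e^{-cu^2}.\tag{2.5}$$
As in (2.4), every moment of $\phi$ is the expectation of an increasing function of $(a,\omega)$. By Lemma 2.2 it increases with $\Lambda$. Together with (2.5), this shows that $\mu_\Lambda$ converges to a limit $\mu$. The limit does not depend on the exhaustion, so it is translation invariant.

The finite-dimensional distributions of $\mathbb P_\Lambda$ converge to those of the corresponding law $\mathbb P$ of $(\phi,\omega)$. The convergence is monotone for $(a,\omega)$, and $\{y\in K_x\}$ is an increasing union of increasing local events. Hence (2.4) also holds for $\mathbb P$.

## 3. Susceptibility estimates

Fix an integer $b$ with $b^{d-\gamma}\ge4$ and $D:=b^d\ge128$. We work on the torus $\mathbb T=(\mathbb Z/N\mathbb Z)^d$ with $N=b^k$. Let $\bar J(x)=\sum_{y\equiv x}J(y)$ for $x\neq0$, and $\bar J(0)=0$.

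Let $\mathcal W_N$ be the set of even functions $w$ on $\mathbb T$ with $\bar J/2\le w\le2\bar J$. Write $w_{xy}=w(x-y)$ and $|w|=\sum_xw(x)$, so that $|w|\le C$. Put
$$A_w=L_w+N^{-\gamma}I,$$
where $L_w$ is defined like $L$, with $w$ in place of $J$. This section proves the following bound.

**Proposition 3.1.** *For all $N=b^k$ and $w\in\mathcal W_N$, we have $\Gamma_{A_w}\le CI$, and $E|K_0|\le C$ under $\mu_{A_w}$.*

Partition $\mathbb T$ into nested cubes of side $b^j$, $0\le j\le k$, called $j$-blocks. Let $P_j$ be the operator of averaging over $j$-blocks, and put $P_{k+1}=0$. Define
$$\Sigma=\sum_{j=0}^k\varepsilon_jD^jP_j,\qquad\varepsilon_j=\varepsilon_02^{-j}.$$

**Lemma 3.2.** *There is $\varepsilon_0$, independent of $N$, such that $\Sigma^{-1}\le A_w$ for all $w\in\mathcal W_N$.*

**Proof.** We have $I-P_j\le Cb^{j\gamma}A_w$ for $j\le k+1$. For $j=k+1$ this follows from the term $N^{-\gamma}I$. For $j\le k$ and $\alpha\le2$ it holds because $w_{xy}\ge cb^{-j(d+\alpha)}$ within a $j$-block. For $\alpha>2$ it is the nearest-neighbour Poincaré inequality.

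On the range of $P_j-P_{j+1}$, the eigenvalue of $\Sigma$ is at least $\varepsilon_jD^j$. Thus
$$\Sigma^{-1}\le\sum_j(\varepsilon_jD^j)^{-1}(I-P_{j+1})\le C\varepsilon_0^{-1}\sum_j(2b^{\gamma-d})^jA_w,$$
and it suffices to take $\varepsilon_0$ large. ∎

We fix this $\varepsilon_0$ and study $\mu_{\Sigma^{-1}}$ for $z<\infty$. The constants in this analysis depend on $z$ only through $z\wedge1$.

The Gaussian field with covariance $\Sigma$ is $\phi_x=\sum_{B\ni x}\xi_B$, where the $\xi_B$ are independent and have variance $\varepsilon_j$ for $j$-blocks. Put $\psi_B=\sum_{B'\supset B}\xi_{B'}$. Let $g_\varepsilon$ be the centred Gaussian density of variance $\varepsilon$, and define
$$Z_0(u)=e^{2z\cos u},\qquad Z_{j+1}=(g_{\varepsilon_j}*Z_j)^D.$$
These functions are positive, smooth, even and $2\pi$-periodic.

After weighting by $W(\phi)$, the family $\psi$ is a Markov chain indexed by the tree of blocks. Given the value $t$ at a $(j+1)$-block, the values at its children are independent with density
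$$p_j(u\mid t)\propto e^{-(u-t)^2/(2\varepsilon_j)}Z_j(u).$$
The value at the root has density $p_k(\cdot\mid0)$.

**Lemma 3.3.** *There is $j_0$ such that, for $j\ge j_0$, we have $\varepsilon_j\le1$ and*
$$-(\log Z_j)'(u)\ge\frac D{6\varepsilon_j}\sin u,\qquad u\in[0,\pi].$$

**Proof.** Suppose that $-(\log Z_j)'\ge r_j^{-1}\sin$ on $[0,\pi]$. For $j=0$ this holds with $r_0=1/(2(z\wedge1))$. The function $v(s,u)=-\partial_u\log(g_s*Z_j)(u)$ solves
$$\partial_sv-\tfrac12v''+vv'=0,\qquad v(s,0)=v(s,\pi)=0.$$
Let $r(s)=(r_j+2)e^{s/2}-2$ and $h=r(s)^{-1}\sin u$. Then, on $[0,\pi]$,
$$\partial_sh-\tfrac12h''+hh'=r^{-2}(\cos u-1)\sin u\le0.$$
By the parabolic maximum principle, $v\ge h$. So we may take $r_{j+1}=r(\varepsilon_j)/D$.

Once $\varepsilon_j\le1$, the numbers $y_j=r_j/\varepsilon_j$ satisfy $y_{j+1}\le4(y_j+1)/D$. Hence $\limsup y_j\le4/(D-4)<6/D$. ∎

**Lemma 3.4.** *For $j\ge j_0$ and $t\in[0,1]$, the density $p=p_j(\cdot\mid t)$ satisfies*
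$$\int_{|u|>1}u^2p(u)\,du\le Ce^{-1/(4\varepsilon_j)},\qquad\int_{-1}^1up(u)\,du\le\frac{8t}D.$$

**Proof.** Write $\varepsilon=\varepsilon_j$. We compare $p(v+2\pi n)$ with $p(v/\pi)$ for $|v|\le\pi$.

If $1<|v|\le\pi$, then $\cos(v/\pi)-\cos v\ge1/3$. Lemma 3.3 gives
$$p(v)/p(v/\pi)\le e^{2/\varepsilon-D/(18\varepsilon)}\le e^{-1/\varepsilon}.$$
If $n\ne0$, then $|v+2\pi n-t|\ge(\pi-1)|n|$. Also $|v/\pi-t|\le2$ and $Z_j(v)\le Z_j(v/\pi)$. Hence $p(v+2\pi n)/p(v/\pi)\le e^{-n^2/(4\varepsilon)}$. Integration and summation give the first estimate.

For $u\ge0$ we have
$$0\le p(u)-p(-u)=(1-e^{-2tu/\varepsilon})p(u)\le\frac{2tu}\varepsilon p(u).\tag{3.1}$$
In particular $\int_{-1}^1p'\ge0$ and $\int_{-1}^1up\ge0$. Since $-p'/p=(u-t)/\varepsilon-(\log Z_j)'$, it follows that
$$\frac t\varepsilon\ge-\int_0^1(\log Z_j)'(u)\,(p(u)-p(-u))\,du\ge\frac{D\sin1}{6\varepsilon}\int_{-1}^1up(u)\,du.$$
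This gives the second estimate. ∎

**Proof of Proposition 3.1.** Let $m_0(u)=u$ and $m_{j+1}(t)=\int m_j(u)p_j(u\mid t)\,du$. Thus $m_j(\psi_B)=E[\phi_x\mid\psi_B]$ when $x$ lies in the $j$-block $B$. By induction, $m_j$ is odd and increasing, and $m_j(u+2\pi)=m_j(u)+2\pi$. So it fixes $\pi\mathbb Z$, and $|m_j(u)-u|\le\pi$.

Put $s_j=\sup_{0<u\le1}m_j(u)/u$. We have $m_{j+1}(t)=\int_0^\infty m_j(u)(p(u)-p(-u))\,du$. Hence (3.1) and Lemma 3.4 give $s_{j_0+1}\le C$ and
$$s_{j+1}\le\frac8Ds_j+C\varepsilon_j^{-1}e^{-1/(4\varepsilon_j)},\qquad j>j_0.$$
Therefore $s_j\le C(8/D)^j$ for $j>j_0$.

By (2.2), $Ee^{s\psi_B}\le e^{\varepsilon_js^2}$ for a $j$-block $B$. Splitting according to whether $|\psi_B|\le1$, we get
$$E[m_j(\psi_B)^2]\le C(8/D)^{2j}\qquad\text{for all }j.$$
Now reveal $\psi$ level by level from the root. The martingale increments of $\langle f,\phi\rangle$ are orthogonal, and the values on each level are conditionally independent. Thus
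$$\langle f,\Gamma_{\Sigma^{-1}}f\rangle\le\sum_j\sum_{j\text{-blocks }B}\Big(\sum_{x\in B}f(x)\Big)^2E[m_j(\psi_B)^2]\le C\|f\|_2^2\sum_j(64/D)^j.$$
This bound passes to $z=\infty$. Lemmas 2.1 and 3.2 now give $\Gamma_{A_w}\le CI$. By translation invariance, $\sum_y\Gamma_{A_w}(0,y)\le C$.

For the last claim, let $\tau(x,y)=P(y\in K_x\mid\phi)$. If $x\ne y$ and $a_x<1$, a union bound over the first edge of a path gives $\tau(x,y)\le\sum_u2w_{xu}a_u\tau(u,y)$. If $a_x\ge1$, then $\tau(x,y)\le a_x\tau(x,y)$.

Regard $a$ as a diagonal matrix and put $T=I+2w$. We have shown that $\tau\le I+Ta\tau$ entrywise. Inserting the transposed inequality gives $\tau\le I+Ta+Ta\tau aT$. Since $E[a\tau a]=\Gamma_{A_w}$ by (2.4), taking expectations and row sums gives $E|K_0|\le C$. ∎

## 4. Key proposition for cluster size estimates

Let $w\in\mathcal W_N$, with $N$ large, and put $H=\log N$. By Lemmas 2.1 and 3.2,
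$$\mu_{A_w}(\max_xa_x>H)\le2N^de^{-cH^2}\le\tfrac12.\tag{4.1}$$
In this section $\mathbf P$, $\mathbf E$ and $\operatorname{Cov}$ refer to the model conditioned on $\max_xa_x\le H$. It is of the form considered in Section 2.2. Proposition 3.1 gives $\mathbf E|K_0|\le C$. Comparison with an isolated spin, by Lemma 2.2, gives $\mathbf Ea_x\ge c$.

Let $\partial_e$ denote the derivative in $w_e$, with the measures $\nu_x$ held fixed. For a function $F$ of $\omega$, put
$$\mathcal DF=\sum_ew_e\,\partial_e\mathbf EF+\sum_x\operatorname{Cov}(F,a_x^2).$$
By Lemma 2.2, each term is non-negative if $F$ is increasing.

**Proposition 4.1.** *For every integer $p\ge1$,*
$$\mathbf E|K_0|^{p+1}\le C_p\big(H^3\,\mathcal D(|K_0|^p)+1\big).$$

The proof comes after three lemmas. It uses an exploration of clusters, and monotonicity requires both endpoints of an edge to be examined before the edge itself. With couplings of infinite range, this would reveal every site. To avoid that, we introduce the auxiliary variables
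$$\zeta_e=\mathbf 1\{\mathcal E_e<w_e(2H^2+\phi_x\phi_y)\}\ge\omega_e.$$
Put $c_e=e^{-2w_eH^2}$. The states $(\zeta_e,\omega_e)=(0,0),(1,0),(1,1)$ carry the respective factors
$$c_e,\qquad e^{-\kappa_e}-c_e,\qquad2\sinh(\kappa_e)\mathbf 1\{\sigma_x=\sigma_y\}.\tag{4.2}$$
Let $X=(a,\zeta,\omega)$. A set $I$ of its coordinates is *admissible* if, whenever it contains $\omega_{xy}$, it also contains $a_x$, $a_y$ and $\zeta_{xy}$.

**Lemma 4.2.** *For admissible $I$, the conditional law of $X$ given $X_I$ has a version which is stochastically increasing in $X_I$.*

**Proof.** If $\omega_e$ is revealed, the factor of $e$ is $1+\omega_e\sigma_x\sigma_y$ times a function of $X_I$, which we discard. Otherwise we sum (4.2) over $\omega_e$. This gives $c_e$ if $\zeta_e=0$, and $\cosh\kappa_e-c_e+\sigma_x\sigma_y\sinh\kappa_e$ if $\zeta_e=1$.

Let $Z>0$ be the sum over $\sigma$ of the product of these factors. The unrevealed coordinates of $(a,\zeta)$ have density proportional to $Z$ with respect to a product measure.

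Each factor is proportional to $1+t_e\sigma_x\sigma_y$, where $t_e=\omega_e$ or $t_e=\zeta_e\sinh\kappa_e/(\cosh\kappa_e-c_e)$. Since $c_e\le e^{-\kappa_e}$, the number $t_e$ lies in $[0,1]$ and is increasing in all variables. By (G), the same holds for $\tau_e$, the correlation of $\sigma_x$ and $\sigma_y$ when the factor of $e$ is removed.

The increment of $\log Z$ in an unrevealed $\zeta_e$ is
$$\log(\cosh\kappa_e-c_e+\tau_e\sinh\kappa_e)-\log c_e,$$
which is increasing. For an unrevealed $a_x$,
$$a_x\partial_{a_x}\log Z=\sum_{e\ni x}\zeta_e\,\kappa_e\,\frac{\sinh\kappa_e+\tau_e\cosh\kappa_e}{\cosh\kappa_e-c_e+\tau_e\sinh\kappa_e}.$$
Each summand is increasing in $\tau_e$, because $c_e\cosh\kappa_e\le1$. It is increasing in $\kappa_e$, because it has the form $\zeta_e\,\kappa h'(\kappa)/h(\kappa)$ for a power series $h$ with non-negative coefficients.

So (H) applies to $(a,\zeta)$. Given these variables, the unrevealed $\omega_e$ follow the random-cluster measure associated with $t$, and (G) finishes the proof. ∎

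Thus Lemma 8.1 of the Appendix applies. In particular, increasing functions of $X$ are positively correlated.

Let $f$ be an increasing $\{0,1\}$-valued function of $\omega$. Suppose $i\notin I$, and that $I$ and $I\cup\{i\}$ are admissible. Put $\Phi(u)=\mathbf E[f\mid X_I,X_i=u]$. Given $X_I$, let $\xi,\xi'$ be independent samples from the conditional law of $X_i$, and define
$$\operatorname{Inf}(i\mid I)=\mathbf E|\Phi(\xi)-\Phi(\xi')|.\tag{4.3}$$

**Lemma 4.3.** *If $X_i$ is $\zeta_e$ or $\omega_e$, then $\operatorname{Inf}(i\mid I)\le2\operatorname{Cov}(f,X_i)$. If $X_i=a_x$, then $\operatorname{Inf}(i\mid I)\le CH\operatorname{Cov}(f,a_x)+e^{-H^2}$.*

**Proof.** Both $\mathbf E[f\mid X_I]$ and $\mathbf E[X_i\mid X_I]$ are increasing, so
$$\mathbf E\operatorname{Cov}(f,X_i\mid X_I)\le\operatorname{Cov}(f,X_i).\tag{4.4}$$
If the possible values of $X_i$ are at least $1$ apart, then
$$|\Phi(\xi)-\Phi(\xi')|\le(\Phi(\xi)-\Phi(\xi'))(\xi-\xi').$$
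With (4.4), this settles every case except $X_i=a_x$ with $z<\infty$.

In that case, let $n_x$ be the number of edges $e\ni x$ for which $\zeta_e$ is revealed and equal to $1$. Given $\phi$, the $\zeta_e$ are independent with means at most $3w_eH^2$. Hence $\mathbf P(n_x>C_1H^2)\le e^{-H^2}$ for a suitable constant $C_1$.

Condition on $X_I$ and on all spins other than $\phi_x$. The density of $\phi_x$ on $[-H,H]$ is proportional to $\exp(-A_w(x,x)u^2/2+2z\cos u)$ times one factor for each edge $e=xy$. This factor is $e^{w_eu\phi_y}$ if $\zeta_e$ is unrevealed, $c_e$ if it is revealed to be $0$, and $e^{w_eu\phi_y}-c_e$ if it is revealed to be $1$. The logarithmic derivative of the last one is bounded in absolute value by
$$\frac{w_eH}{1-e^{-w_eH^2}}\le w_eH+\frac1H.$$
So on $\{n_x\le C_1H^2\}$ the log-density is $CH$-Lipschitz, and the density is at most $CH$. After averaging over the other spins, the density of $\xi$ given $X_I$ is also at most $CH$.

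On this event, $\Psi(u)=\mathbf P(\xi<u\mid X_I)-\mathbf P(\xi>u\mid X_I)$ is therefore $CH$-Lipschitz. Given $X_I$, we obtain
$$\mathbf E|\Phi(\xi)-\Phi(\xi')|=2\operatorname{Cov}(\Phi(\xi),\Psi(\xi))\le CH\operatorname{Cov}(\Phi(\xi),\xi).$$
The last covariance is non-negative for every value of $X_I$. So (4.4) completes the proof. ∎

**Lemma 4.4.** *For every site $x$ and edge $e=xy$,*
$$\operatorname{Cov}(f,\zeta_e)\le\operatorname{Cov}(f,\omega_e)\le w_e\partial_e\mathbf Ef+w_eH\operatorname{Cov}(f,a_x+a_y),$$
*and $\operatorname{Cov}(f,a_x)\le C\operatorname{Cov}(f,a_x^2)$.*

**Proof.** By (4.2),
$$\mathbf E[\zeta_e-\omega_e\mid a,\omega]=(1-\omega_e)(1-c_ee^{\kappa_e}).\tag{4.5}$$
This is non-increasing, which gives the first inequality.

Differentiating (2.3) gives
$$w_e\partial_e\mathbf Ef=\operatorname{Cov}\Big(f,\ \omega_e\frac{2\kappa_e}{1-e^{-2\kappa_e}}-\kappa_e\Big).$$
The fraction is increasing and at least $1$, and $w_eH(a_x+a_y)-\kappa_e$ is increasing. This gives the second inequality.

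Finally, let $h(u)=u^2-u\,\mathbf Ea_x-\operatorname{Var}(a_x)$. Then $\mathbf Eh(a_x)=0$, and $h$ changes sign once on $[0,\infty)$, from negative to positive. Since $\mathbf E[f\mid a_x]$ is increasing, $\mathbf E[fh(a_x)]\ge0$. That is, $\operatorname{Cov}(f,a_x^2)\ge(\mathbf Ea_x)\operatorname{Cov}(f,a_x)$, and we recall that $\mathbf Ea_x\ge c$. ∎

**Proof of Proposition 4.1.** We use the ghost field argument of [15]. Fix an integer $m_0$, independent of $N$ and $w$, with $m_0\ge8\mathbf E|K_0|$. Let $m\ge m_0$ and $f=\mathbf 1\{|K_0|\ge m\}$.

Mark each site independently with probability $1-e^{-1/m}$, and let $g$ indicate that $K_0$ contains a mark. The average of $\operatorname{Cov}(f,g)$ over the marks is
$$\operatorname{Cov}(f,1-e^{-|K_0|/m})\ge\Big(1-e^{-1}-\frac{\mathbf E|K_0|}m\Big)\mathbf Ef\ge\tfrac12\mathbf Ef.$$

For fixed marks, the following algorithm determines $g$. Declare the marked sites reached. For each reached $x$, query $a_x$ and all the $\zeta_{xy}$. Whenever $\zeta_{xy}=1$, query $a_y$ and then $\omega_{xy}$. If $\omega_{xy}=1$, declare $y$ reached. The set of queried coordinates is always admissible.

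Now average over the marks. Each of $\zeta_e$ and $\omega_e$ is queried with probability at most $2\mathbf E|K_0|/m$. By (4.5), $a_y$ is queried with probability at most
$$\frac1m\Big(\mathbf E|K_y|+\sum_x\mathbf E\big[|K_x|(\zeta_{xy}-\omega_{xy})\big]\Big)\le\frac{\mathbf E|K_0|}m\big(1+2|w|H^2\big).$$
Lemmas 8.1, 4.3 and 4.4 therefore give
$$m\,\mathbf P(|K_0|\ge m)\le CH^3\,\mathcal D\mathbf 1\{|K_0|\ge m\}+CN^dH^2e^{-H^2}.$$
Multiply by $m^p-(m-1)^p$ and sum over $m_0\le m\le N^d$. The left side is then at least $\frac12\mathbf E|K_0|^{p+1}-m_0^{p+1}$. The right side is at most $CH^3\mathcal D(|K_0|^p)+C_p$, because $H=\log N$. ∎

## 5. Cluster size estimates

Put $M_x=\sum_{y\in K_x}a_y$. The aim of this section is the following result.

**Theorem 5.1.** *Under $\mathbb P$, the variables $|K_0|$ and $M_0$ have finite moments of all orders.*

### 5.1. Estimates on the torus

Let $\theta=\log2/\log b$ and $\ell=\lceil H^{12/\theta}\rceil$. Let $Q$ be the uniform probability distribution on $\{x\in\mathbb T:0<|x|_\infty\le\ell\}$, and write $Q_{xy}=Q(x-y)$.

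**Lemma 5.2.** *In the setting of Section 4, let $F=|K_0|^p$. Then*
$$\sum_eQ_e\,\partial_e\mathbf EF\le H^{-4}\,\mathbf E|K_0|^{p+1}+C_pH^2\,\mathbf EF.$$

**Proof.** Differentiating the law of $\phi$ and the conditional law of $\omega_e$ separately, we get
$$\partial_e\mathbf EF=\operatorname{Cov}(F,\phi_x\phi_y)+2\mathbf E\big[(\phi_x\phi_y)_+(F(\omega\cup e)-F(\omega))\big].\tag{5.1}$$

Consider the first term. By (2.4) and Lemma 2.3,
$$\operatorname{Cov}(F,\phi_x\phi_y)\le\mathbf E[Fa_xa_y;\,x,y\in K_0].$$
Put $Y_x=\sum_{y\in K_x}Q_{xy}a_y$. Then the first term contributes at most $H\,\mathbf E[F\sum_{x\in K_0}Y_x]$ to the sum.

For every translate $Q'$ of $Q$,
$$\langle Q',\Sigma Q'\rangle\le\sum_j\varepsilon_j\,(1\wedge b^{jd}\ell^{-d})\le C\ell^{-\theta}\le CH^{-12}.$$
In the unconditioned model, independence of the cluster signs and Lemmas 2.1 and 3.2 give
$$E\cosh(sY_x)\le E\exp\Big(s\sum_yQ_{xy}\phi_y\Big)\le\exp(Cs^2H^{-12}).$$
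Hence $\mathbf P(\max_xY_x>H^{-5})\le CN^de^{-cH^2}$, which is smaller than any power of $N^{-1}$. So the first term contributes at most $H^{-4}\mathbf E|K_0|^{p+1}+C_p$.

The integrand in the second term of (5.1) vanishes unless exactly one endpoint of $e$ lies in $K_0$. Let $n,n'$ be independent copies of $|K_0|$. By Lemma 2.3 and translation invariance, this term contributes at most
$$2H^2\,\mathbf E\big[n\big((n+n')^p-n^p\big)\big]\le C_pH^2\,\mathbf En\;\mathbf En^p.$$
Since $\mathbf En\le C$ and $F\ge1$, the lemma follows. ∎

**Proposition 5.3.** *For all $\delta>0$ and $p\ge1$, the model $\mu_{A_{\bar J}}$ satisfies $P(|K_0|\ge N^\delta)\le C_{\delta,p}N^{-p}$.*

**Proof.** We may assume that $N$ is large. Consider the couplings
$$w^t=(1+t)\bar J-t(1+|\bar J|)Q,\qquad0\le t\le t_0:=c_1\ell^{-\alpha}.$$
On the support of $Q$ we have $Q\le\ell^{-d}$ and $\bar J\ge c\ell^{-d-\alpha}$. Hence $w^t\in\mathcal W_N$ if $c_1$ is small. The diagonal entries of $A_{w^t}$ equal $|\bar J|-t+N^{-\gamma}$.

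Let $p$ be a positive integer and $F=|K_0|^p$. Let $u(t)=\mathbf EF$, computed for the couplings $w^t$. Then
$$u'=\frac12\sum_x\operatorname{Cov}(F,a_x^2)+\sum_e\bar J_e\,\partial_e\mathbf EF-(1+|\bar J|)\sum_eQ_e\,\partial_e\mathbf EF.$$
The first two terms add up to at least $\frac12\mathcal DF$. Proposition 4.1, Lemma 5.2 and Jensen's inequality show that, for $N$ large depending on $p$,
$$u'\ge c_pH^{-3}u^{1+1/p}-C_pH^2u.$$
So $v=u^{-1/p}$ satisfies $v'\le-c_pH^{-3}+C_pH^2v$, with new constants. As $v(t_0)>0$, integration gives
$$v(0)\ge c_pH^{-3}\int_0^{t_0}e^{-C_pH^2t}\,dt\ge c_p'H^{-3}(t_0\wedge H^{-2}).$$
Thus $u(0)$ is at most a power of $\log N$. Since $p$ is arbitrary, Markov's inequality and (4.1) give the result. ∎

### 5.2. Estimates on $\mathbb Z^d$

**Proof of Theorem 5.1.** Let $\Lambda_R=[-R,R]^d\cap\mathbb Z^d$, with $R\ge2$, and write $\mathbb P_R=\mathbb P_{\Lambda_R}$. Choose the smallest $N=b^k>2R$ with $N^\gamma\ge R^2|\Lambda_R|$. Then $N\le R^C$.

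By Lemma 2.2, the model with matrix $L_{\Lambda_R}+N^{-\gamma}I$ is dominated by the torus model with matrix $A_{\bar J}$. Its density with respect to $\mathbb P_R$ is at least $e^{-1/2}$ on $\{\max_xa_x\le R\}$. So (2.5) and Proposition 5.3 give
$$\mathbb P_R(|K_0|\ge R^\delta)\le C_{\delta,p}R^{-p}\qquad\text{for all }\delta>0,\ p\ge1.\tag{5.2}$$

Fix $\delta\in(0,1)$ with $3\delta-(1-\delta)\alpha\le-\alpha/2$. Call an edge long if its length exceeds $R^{1-\delta}$, and short otherwise. Suppose that $|K_0|\le R^\delta$ and $K_0\not\subset\Lambda_R$. Then a long open edge touches the cluster of $0$ formed by the short open edges.

Given $\phi$ and the short edges, each long edge $xy$ is open with probability at most $2J(x-y)a_xa_y$. Using (5.2), and using (2.5) to restrict to $\max_xa_x\le R^\delta$, we obtain
$$\mathbb P_{2R}(K_0\not\subset\Lambda_R)\le CR^{3\delta-(1-\delta)\alpha}+CR^{-\alpha}\le CR^{-\alpha/2}.$$
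Lemma 2.3 with $V_0=\Lambda_{2R}\setminus\Lambda_R$ now yields, for $n\ge2$,
$$\mathbb P_{2R}(|K_0|\ge n)\le\mathbb P_R(|K_0|\ge n)+CR^{-\alpha/2}.$$
Iterate this along $R,2R,4R,\dots$. Since $\{|K_0|\ge n\}$ is an increasing union of local events,
$$\mathbb P(|K_0|\ge n)\le\mathbb P_R(|K_0|\ge n)+CR^{-\alpha/2}.$$
Take $R=n^j$ and use (5.2) with $\delta=1/j$. As $j$ is arbitrary, all moments of $|K_0|$ are finite.

Finally, by translation invariance and (2.5),
$$\mathbb EM_0^p\le\mathbb E\Big[|K_0|^{p-1}\sum_{y\in K_0}a_y^p\Big]=\mathbb E\big[|K_0|^pa_0^p\big]<\infty.\qquad∎$$

## 6. Covariance asymptotics

**Lemma 6.1.** *The measure $\mathbb P$ is mixing under translations.*

**Proof.** By (2.4) and Theorem 5.1,
$$\Gamma\ge0,\qquad\sum_x\Gamma(x)=\mathbb E[a_0M_0]<\infty.\tag{6.1}$$
In particular $\Gamma(x)\to0$. The field $\phi$ is ferromagnetic, so it is positively associated by the FKG inequality. For positively associated fields, Newman's inequality [17] states that
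$$|\operatorname{Cov}(F_1,F_2)|\le\sum_{x,y}\|\partial_xF_1\|_\infty\|\partial_yF_2\|_\infty\operatorname{Cov}(\phi_x,\phi_y)$$
for smooth local functions $F_1,F_2$. Hence $\mu$ is mixing. So is its product with the law of the variables $\mathcal E_e$, and $\mathbb P$ is a factor of this product. ∎

**Proof of Theorem 1.1 (i) and (ii).** Part (i) follows from (6.1), since $\Gamma(0)>0$.

For (ii), let $r=|x|$ be large. Put $n=r^\delta$ and $R=r^{1-2\delta}$, where $\delta>0$ is so small that
$$n^2R^{-\alpha}\to0,\qquad n^6R^{-d-2\alpha}=o(r^{-d-\alpha}).\tag{6.2}$$
Now call an edge long if its length exceeds $R$. Let $K'_y$ be the cluster of $y$ formed by the short open edges, and let $M'_y=\sum_{u\in K_y'}a_u$. Call $K'_y$ *small* if $|K'_y|\vee M'_y\le n$. A small cluster has diameter at most $r^{1-\delta}$.

Let $\mathcal G$ be the $\sigma$-field generated by $\phi$ and the short edges. Given $\mathcal G$, the long edges are independent.

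For $j\ge1$, let $E_j$ be the event that there are distinct small clusters $K'_0=B_0,B_1,\dots,B_j=K'_x$ such that consecutive ones are joined by a long open edge. Then
$$E_1\subset\{x\in K_0\}\subset\{|K_0|\vee M_0>n\}\cup\bigcup_{j\ge1}E_j.$$
By Theorem 5.1 and the Cauchy–Schwarz inequality, the event $\{|K_0|\vee M_0>n\}$ contributes $o(J(x))$ to (2.4).

Given $\mathcal G$, two small clusters $B,B'$ are joined with probability at most
$$2\sum_{u\in B,\ v\in B',\ |u-v|>R}J(u-v)a_ua_v.$$
This is at most $Cn^2R^{-d-\alpha}$, and its sum over all small $B'$ is at most $Cn^2R^{-\alpha}$. Since $a_0a_x\le n^2$ on $E_j$, (6.2) gives
$$\sum_{j\ge2}\mathbb E[a_0a_x;E_j]\le Cn^4R^{-d-\alpha}\sum_{j\ge2}(Cn^2R^{-\alpha})^{j-1}=o(J(x)).$$

It remains to treat $E_1$. Let $E$ be the event that both $K'_0$ and $K'_x$ are small. On $E$, every pair $u\in K'_0$, $v\in K'_x$ forms a long edge, and $J(u-v)=(1+o(1))J(x)$ uniformly, by (1.1). The sign of $\phi$ is constant on each cluster, and $n^2J(x)\to0$. So, uniformly on $E$,
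$$\mathbb P(E_1\mid\mathcal G)=1-\exp\Big(-2\sum_{u\in K'_0,\,v\in K'_x}J(u-v)(\phi_u\phi_v)_+\Big)=(2+o(1))J(x)M'_0M'_x\mathbf 1\{\phi_0\phi_x>0\}.$$
By Theorem 5.1, $\mathbb P(E)\to1$ and $\|M_x-M'_x\|_4=\|M_0-M'_0\|_4\to0$. With $\Theta^\pm_y=(\phi_y)_\pm M_y$, we conclude that
$$\frac{\Gamma(x)}{J(x)}=2\,\mathbb E[\Theta_0^+\Theta_x^+]+2\,\mathbb E[\Theta_0^-\Theta_x^-]+o(1).$$
The variables $\Theta^\pm_0$ are square integrable. By symmetry and (6.1), each has mean $\chi/2$. Lemma 6.1 shows that the right side tends to $\chi^2$. ∎

## 7. Screened potential and charge correlations

**Lemma 7.1.** *Suppose that $f(x)/J(x)\to s$ and $g(x)/J(x)\to t$ as $|x|\to\infty$, with $s,t\in\mathbb R$. Then*
$$\frac{(f*g)(x)}{J(x)}\to t\sum_yf(y)+s\sum_yg(y).$$

**Proof.** On $\{y:|y|\le|x-y|\}$, the ratio $g(x-y)/J(x)$ is bounded, by (1.1). It tends to $t$ for each fixed $y$. Apply dominated convergence, and treat the remaining terms by exchanging $f$ and $g$. ∎

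**Proof of Theorem 1.1 (iii).** The following identities are the usual sine-Gordon transformation. For $z<\infty$, they are obtained by integrating (2.1) against the Gaussian measure with covariance $L_\Lambda^{-1}$, with a shift of $\phi$ by $u$ in the second one:
$$\frac{\Xi_\Lambda(g)}{\Xi_\Lambda(0)}=\mu_\Lambda(e^{i\langle g,\phi\rangle}),\qquad Ee^{i\langle q,u\rangle}=e^{-\langle u,L_\Lambda u\rangle/2}\,\mu_\Lambda(e^{\langle L_\Lambda u,\phi\rangle}).$$
For $z=\infty$, they follow from Poisson summation. Comparing second derivatives at zero gives
$$U_\Lambda=\Gamma_{L_\Lambda},\qquad S_\Lambda=L_\Lambda-L_\Lambda\Gamma_{L_\Lambda}L_\Lambda.$$
The entries of $\Gamma_{L_\Lambda}$ are uniformly bounded and converge, and the kernel $L(x):=L(0,x)$ is summable. Therefore $U=\Gamma$ and $S=L-L*\Gamma*L$. The claim about $U$ is now part (ii).

We have $\sum_xL(x)=0$, and $L(x)=-J(x)$ for $x\ne0$. Hence $\sum_xS(x)=0$. By Lemma 7.1, $(L*\Gamma)(x)/J(x)\to-\chi$. Both $L*\Gamma$ and $L$ have sum zero, so a second application gives $(L*\Gamma*L)(x)=o(J(x))$. Thus $S(x)=-(1+o(1))J(x)$.

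For general $\beta$, the same identities give $U=\beta\Gamma$ and $S=\beta L-\beta^2L*\Gamma*L$, and the stated formulas follow. ∎

## 8. Appendix

We prove a version of the inequality of O'Donnell, Saks, Schramm and Servedio [18]. The coupling is that of Duminil-Copin, Raoufi and Tassion [6]. The restriction to admissible orders is taken from Gunaratnam, Krachun and Panagiotis [14].

Let $X$ be a finite family of bounded real random variables. Suppose that certain sets of coordinates, including the empty set, are called admissible. Suppose also that every proper admissible set can be enlarged by one coordinate to an admissible set.

**Lemma 8.1.** *Assume that, for every admissible $I$, the conditional law of $X$ given $X_I$ is stochastically increasing in $X_I$.*

*(i) Bounded increasing functions of $X$ are positively correlated.*

*(ii) Let $f,g$ be $\{0,1\}$-valued functions of $X$, with $f$ increasing. Suppose that $g$ is determined by an algorithm which queries one coordinate at a time, and whose set of queried coordinates is always admissible. Let $\delta_i$ be the probability that it queries $i$. Then, with the notation (4.3),*
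$$\operatorname{Cov}(f,g)\le\sum_i\delta_i\max_I\operatorname{Inf}(i\mid I).$$

**Proof.** (i) Fix an order of the coordinates whose initial segments are admissible. Sample the coordinates in this order, by applying the conditional quantile functions to independent uniform variables. This represents $X$ as an increasing function of independent variables, so Harris's inequality applies.

(ii) Continue the algorithm admissibly after it stops, until all coordinates have been queried. Let $(V_t)$ and $(V'_t)$ be independent sequences of independent uniform variables. Generate $X$ along the algorithm, using $V_t$ and the conditional quantile function at step $t$. Let $i_t$ be the coordinate queried at step $t$, and let $T$ be the number of queries of the original algorithm. Both $i_t$ and $\{t\le T\}$ are determined by $V_1,\dots,V_{t-1}$.

Let $X^t$ be generated in the same order $i_1,i_2,\dots$, but from the sequence $V'_1,\dots,V'_t,V_{t+1},V_{t+2},\dots$. Then $X^0=X$. Given $V_1,\dots,V_T$, the vector $X^T$ has the unconditioned law of $X$, because every step uses a fresh uniform variable. So $X^T$ is independent of $g(X)$, and
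$$\operatorname{Cov}(f,g)=E\big[g(X)(f(X^0)-f(X^T))\big]\le\sum_tE\big[|f(X^t)-f(X^{t-1})|;\,t\le T\big].$$

Condition on $V_1,\dots,V_{t-1}$, and put $I=\{i_1,\dots,i_{t-1}\}$. The vectors $X^{t-1}$ and $X^t$ agree on $I$, where they have the unconditioned law of $X_I$. Their values $\xi,\xi'$ at $i_t$ are conditionally independent samples, as in (4.3).

Condition further on $V_t$ and $V'_1,\dots,V'_t$. By monotonicity, $X^{t-1}$ and $X^t$ are then ordered, in a direction fixed by $\xi$ and $\xi'$. The conditional means of $f(X^{t-1})$ and $f(X^t)$ are $\Phi(\xi)$ and $\Phi(\xi')$. Hence
$$E\big[|f(X^t)-f(X^{t-1})|\,\big|\,V_1,\dots,V_{t-1}\big]=\operatorname{Inf}(i_t\mid I).$$
Since $\sum_tP(i_t=i,\ t\le T)=\delta_i$, summing over $t$ proves (ii). ∎
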